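\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\GG}{\mathcal G}
\newcommand{\FOG}{\mathrm{FO_G}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{Maintaining Nested Aggregate Queries on Sparse Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study updates for first-order logic extended by nested aggregation. We prove that on every nowhere dense class, every query built from sums, maxima and guarded piecewise polynomial connectives, such as comparisons, can be maintained in worst-case time $O(n^{1-\delta})$ per update, for some $\delta>0$, after almost linear preprocessing. Here the updates stay within a fixed sparse graph. On classes of bounded expansion we allow arbitrary insertions and deletions, and we enumerate the answers with constant delay. We also prove unconditional lower bounds on the real RAM. Together these results give a trichotomy for tame real connectives: the update time is constant for polynomials, polynomial but strongly sublinear for piecewise polynomials, and linear otherwise.
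\end{abstract}

\section{Introduction}

Keeping the answer to a query up to date should be cheaper than computing it again. On sparse databases this is a demanding requirement, since computing it again is already cheap. First-order queries take linear time on classes of bounded expansion~\cite{DKT}, and almost linear time on nowhere dense classes~\cite{GKS}. For bounded expansion, Toru\'nczyk~\cite{T} extended this to \emph{nested weighted queries}, which aggregate in several semirings and pass values between them by \emph{connectives}. He showed that queries without connectives can be maintained under weight updates in constant or logarithmic time. For nested queries he left maintenance open, noting that the answer should depend on the connectives. This paper answers that question.

Consider a graph with real weights $w$ on its vertices. The query
\[
h(x)\ =\ \Big(\sum_y 1\Big)\cdot\sum_y[E(x,y)]\cdot w(y)\ >\ \sum_{y,z}[E(y,z)]\cdot w(z)
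\]
selects the vertices whose neighborhood is heavier than the average one. The query
\[
f=\sum_{x,y,z}[E(x,y)\land E(y,z)\land E(z,x)\land h(x)\land h(y)\land h(z)]
\]
counts the triangles formed by such vertices. Changing one weight moves the average, and may flip $h$ at a linear number of vertices. A sublinear algorithm therefore cannot store the intermediate results explicitly. In general there may be many levels of nesting, with a separate moving threshold at every vertex of high degree.

We consider all nested queries whose aggregates are real sums, maxima and minima, and whose connectives are \emph{piecewise polynomial}. Connectives are guarded as in~\cite{T}, and first-order quantification and negation are unrestricted. The query is fixed, and $n$ is the number of elements of the database.

\paragraph{(A) Sublinear updates on nowhere dense classes.}
Suppose that the Gaifman graph of the database stays inside a fixed graph from a nowhere dense class. This is the update model of~\cite{T}. After preprocessing in time $O(n^{1+\eps})$, we process each update in time $O(n^{1-\delta})$, and return the value of the query at any tuple in constant time (Theorem~\ref{thm:nd}). The algorithm is deterministic and the bounds are worst-case. Nowhere denseness is the natural limit among subgraph-closed classes, since beyond it first-order model checking is already $\mathrm W[1]$-hard~\cite{DKT}.

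\paragraph{(B) Arbitrary updates and enumeration.}
For classes of bounded expansion we obtain the same bounds under arbitrary insertions and deletions that keep the database in the class. After each update, the answers to a boolean-valued query can be enumerated with constant delay (Theorem~\ref{thm:be}). For message-passing queries, arbitrary updates are supported on all nowhere dense classes. These queries include graph neural networks with ReLU activations, sum or max aggregation, and global readouts.

\paragraph{(C) A classification of connectives.}
Take any set of real connectives definable using, say, arithmetic and exponentiation, each unary or continuous. We show that exactly one of three cases occurs (Theorem~\ref{thm:tri}). If all the connectives are polynomials, updates take constant time. If all are piecewise polynomial but some is not a polynomial, then every query has strongly sublinear update time, and some query needs time $\Omega(\sqrt n)$. Otherwise, some query needs time $\Omega(n)$, so recomputation is optimal. The lower bounds concern exact computation on the real RAM and use no complexity assumption.

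\paragraph{Summary and organization.}
The main idea is to treat the values of closed subqueries as real \emph{parameters}. A small part of the database can be evaluated in advance for all values of boundedly many parameters (Section~\ref{sec:tables}). A locality theorem ensures that boundedly many parameters are all that such a part needs to know about the rest. Large parts are handled recursively (Section~\ref{sec:nd}). Sections~\ref{sec:be} and~\ref{sec:lower} prove (B) and (C). The proof of the statement marked ($\ast$) is in the appendix.

The exponent $\delta$ is small, and depends on the query, the class and $\eps$. We do not determine its best value. Proposition~\ref{prop:sat} shows an obstacle to making it independent of the query.

\paragraph{Background and related work.}
Static evaluation with nested counting on nowhere dense classes is due to Grohe and Schweikardt~\cite{GS18}. Van Bergerem and Schweikardt~\cite{BS} recently added clique guards, constant-time access and enumeration. Under updates, nested counting can be handled in constant time when the degree is bounded~\cite{KS}. For unbounded degree we know of no earlier sublinear bound covering all nested queries, even on forests. Correlated nested aggregates are a known difficulty for view maintenance systems~\cite{DBT}, and efficient indexes exist for particular query shapes~\cite{AHR}. For recent work on maintaining aggregates without nesting, see~\cite{WH}.

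Dvo\v r\'ak and T\r uma~\cite{DT} maintain subgraph counts under arbitrary updates on classes of bounded expansion, in polylogarithmic amortized time. They ask for the same for all of first-order logic; see~\cite{BNPZ} for recent progress. Our bounds do not settle that question. They concern a richer language, for which polylogarithmic time is impossible by (C).

We use several known techniques. Lemma~\ref{lem:signs} is classical point location~\cite{DL} with linearization~\cite{YY}, and tabulating small groups is a standard device in range searching. The recursion in Section~\ref{sec:nd} follows~\cite{GKS}. Its locality lemma is a weighted analogue of the rank-preserving locality theorems of~\cite{GKS,DrT,GS26}, and greedy scattered sets are used in this way in~\cite{DrT}. The appendix adapts quantifier elimination~\cite{DKT,KaS} and fraternal augmentations~\cite{NO,DT}. The lower bounds use the incompressibility method of Frandsen, Hansen and Miltersen~\cite{FHM}, and one of them reduces to their bound for matrix--vector products.

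\section{Preliminaries}

\subsubsection*{Sparse graph classes}
A \emph{depth-$r$ minor} of a graph is obtained from a subgraph by contracting disjoint connected sets of radius at most $r$. A class has \emph{bounded expansion} if for every $r$ its depth-$r$ minors have bounded average degree. It is \emph{nowhere dense} if for every $r$ they have bounded clique number. We may assume that such classes are closed under subgraphs.

Let $G\bullet K_c$ be obtained from $G$ by replacing each vertex by a clique of size $c$ and each edge by a complete bipartite graph. We use the following facts from~\cite{NO}. Bounded expansion implies bounded degeneracy. It is preserved by taking depth-$1$ minors, by passing to $G\bullet K_c$ for fixed $c$, and by adding a universal vertex. Graphs in a nowhere dense class have $O(n^{1+\eta})$ cliques of each fixed size, for every $\eta>0$.

By $N_r(\tup a)$ we denote the set of vertices at distance at most $r$ from some member of $\tup a$. Fix a nowhere dense class $\GG$ and a number $R$.

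\begin{fact}[{\cite[Section 6]{GKS}}]\label{f:cover}
For every $\eta>0$, given $G\in\GG$, one can compute in time $O(n^{1+\eta})$ a family of \emph{clusters} with the following properties. Each cluster induces a connected subgraph of radius at most $2R$. Each vertex lies in $O(n^\eta)$ clusters. Each vertex $v$ is assigned a cluster containing $N_R(v)$, which we say \emph{owns} $v$.
\end{fact}

In a round of the \emph{splitter game}, Connector replaces the current graph by a subgraph of radius at most $2R$, and then Splitter deletes some vertices.

\begin{fact}[{\cite[Section 4]{GKS}, \cite[Lemma 9.2 and Remark 9.3]{GS26}}]\label{f:split}
Splitter has a strategy which empties any $G\in\GG$ in a bounded number of rounds, deleting a bounded number of vertices. Each move is computed in time linear in Connector's subgraph, using data kept from earlier rounds.
\end{fact}

\subsubsection*{Semirings and connectives}
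A map $\R^k\to\R^m$ is \emph{piecewise polynomial} if there are finitely many \emph{test polynomials} such that the map is polynomial on each set where their signs are constant. Equivalently, it is polynomial on each part of a finite semialgebraic partition.

Semirings are commutative. A semiring is \emph{selective} if $a+b\in\{a,b\}$ for all $a,b$. Its addition is then the maximum in a linear order with least element $0$. We consider selective semirings whose elements are \emph{coded} by the points of a semialgebraic set, possibly with several codes per element. We require that the order on codes is semialgebraic, and that multiplication is computed on codes by a piecewise polynomial map. Examples are the boolean semiring $\B$, the semirings $\Rmax=(\R\cup\{-\infty\},\max,+)$ and $(\R\cup\{\pm\infty\},\max,\min)$, and their versions with minimum as addition.

Let $\PP$ consist of the field $\R$, these coded selective semirings, and all \emph{connectives} $c\colon S_1\times\dots\times S_k\to S$ between them that are computed on codes by piecewise polynomial maps. Integer and rational data are treated as real data. Comparisons, case distinctions and $\max(0,\cdot)$ are connectives in $\PP$. If $\Rmax$ is coded by fractions, then so is division $\R\times\R\to\Rmax$. Thus averages can be compared and maximized. Division $\R\times\R\to\R$ is not in $\PP$.

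\subsubsection*{Databases and queries}
A signature is a finite set of relation symbols, each with an arity, possibly $0$, and a semiring. A \emph{database} $A$ interprets each symbol as a function from tuples of elements to its semiring. Its \emph{Gaifman graph} joins two elements if they occur together in a tuple of nonzero value. We say that $A$ is \emph{guarded by} $G$ if its Gaifman graph is a spanning subgraph of $G$. An \emph{update} changes the value of one tuple; insertions and deletions are special cases. The set of elements is fixed.

Formulas of the logic $\FOG[\PP]$ of~\cite{T} take values in a semiring of $\PP$. They are built from atoms $R(\tup x)$, equalities and constants using:
\begin{itemize}
\item $\phi+\psi$, $\phi\cdot\psi$ and $\sum_x\phi$ within one semiring (in $\B$ these are $\lor$, $\land$ and $\exists$);
\item $\neg\phi$, and the $0/1$-valued bracket $[\phi]$ in any semiring, for boolean $\phi$;
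\item \emph{guarded connectives} $[R(\tup x)]\cdot c(\phi_1,\dots,\phi_k)$, where $R$ is a boolean relation symbol and $\tup x$ contains all free variables of $\phi_1,\dots,\phi_k$.
\end{itemize}
The guard may be omitted if $\phi_1,\dots,\phi_k$ have at most one free variable in total.

Our algorithms run on the unit-cost real RAM, with field operations and comparisons. If all inputs and coefficients are integers of $O(\log n)$ bits, then all numbers they compute are rationals of $O(\log n)$ bits, so the upper bounds also hold on the word RAM. Dictionaries keyed by tuples of elements are tries of constant depth and degree $n^\eta$, for a small $\eta>0$, so lookups take constant time.

\section{Tables}\label{sec:tables}

\begin{lemma}\label{lem:signs}
Given $m\ge2$ polynomials of bounded degree in a bounded number of variables, one can build in time $m^{O(1)}$ a decision tree of depth $O(\log m)$ that determines all their signs at a given point. Each node takes constant time to evaluate.
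\end{lemma}
\begin{proof}
Treating each monomial as a new variable, we may assume that we have affine functions on $\R^D$, with $D$ bounded. We use induction on $D$, the case $D=0$ being trivial. Write each function involving the last variable as $a_i(z_D-h_i)$, where $a_i\ne0$ and $h_i$ is affine in the other variables. Build a tree for the remaining functions together with all differences $h_i-h_j$. These are at most $m^2$ functions on $\R^{D-1}$. At each leaf the order of the $h_i$ is known, so we attach a binary search for $z_D$ among them.
\end{proof}

The next lemma evaluates formulas on a small database for all values of the nullary symbols at once. It does not use guards or sparsity.

\begin{lemma}\label{lem:table}
Fix a finite set $\Psi$ of formulas. Given a database with $b\ge2$ elements whose nullary symbols are left uninterpreted, one can build in time $b^{O(1)}$ a \emph{table}. This is a decision tree of depth $O(\log b)$ whose input $\tup t$ consists of codes for the nullary symbols. For every $\psi\in\Psi$ and tuple $\tup a$, each leaf stores a polynomial map of bounded degree which computes a code of $\psi(\tup a)$ from any $\tup t$ reaching that leaf. For boolean $\psi$, the leaf stores the truth value itself.
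\end{lemma}
\begin{proof}
Process the subformulas bottom-up, keeping a tree with the stated property for those already processed. Atoms are constants or coordinates of $\tup t$. Consider a leaf and the next subformula, at all its $b^{O(1)}$ tuples.

A sum in $\R$ is obtained by adding the stored polynomials. For a connective or a binary operation, substitute the stored polynomials into its test polynomials. The signs of the results determine which polynomial piece applies. For a sum in a selective semiring, substitute each pair of summands into the polynomials defining the order. The signs determine a largest summand. For a boolean subformula, a further round of tests determines the truth values.

In every case we have $b^{O(1)}$ tests of bounded degree, and we replace the leaf by the tree from Lemma~\ref{lem:signs}. Leaves reached by no valid $\tup t$ are filled arbitrarily. There are boundedly many subformulas, so the bounds on size, depth and degree follow.
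\end{proof}

\section{Updates on nowhere dense classes}\label{sec:nd}

A \emph{listing formula} is a boolean formula $\psi(y)$, or a boolean formula of the form $E(x,y)\land\psi(x,y)$ or $E(y,x)\land\psi(x,y)$. To \emph{list} it is to enumerate its solutions $y$, for a given $x$, with constant delay and without repetitions.

\begin{theorem}\label{thm:nd}
Fix a nowhere dense class $\GG$, a query $\phi(\tup x)\in\FOG[\PP]$ and $\eps>0$. There are $\delta>0$ and a data structure with the following properties. Given an $n$-vertex graph $G\in\GG$ and a database $A$ guarded by $G$, it is built in time $O(n^{1+\eps})$. It processes any batch of $u$ updates keeping $A$ guarded by $G$ in time $O(n^{1-\delta}+un^\eps)$. It returns $\phi_A(\tup a)$ for any tuple $\tup a$ in constant time. If $\phi$ is a listing formula, it can list $\phi$.
\end{theorem}

\subsubsection*{Ranks}
We extend the logic so that its complexity does not grow during the recursion. Distances are measured in $G$, so they are unaffected by updates. We add:
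\begin{itemize}
\item \emph{pointers}, which are updatable constant symbols denoting a vertex or nothing;
\item atoms $\dist(x,y)\le\rho$ and $\dist(x,z)\le\rho$, for variables $x,y$ and pointers $z$, the latter being false if $z$ denotes nothing;
\item \emph{local sums} $\sum_{y\in N_\rho(\tup x)}\psi$, where the variables $\tup x$ count as free.
\end{itemize}
Pointers occur only in distance atoms. Pointers and nullary relation symbols are called \emph{parameters}. We assume a static weight $\id$ that numbers the vertices. Equality is $\dist(x,y)\le0$.

Let $q\ge1$ bound the nesting depth of $\sum$ in $\phi$, and put $r_j=7^j$. For $j\le q$, the formulas of \emph{rank $j$} are built by $+$, $\cdot$, $\neg$, $[\cdot]$ and guarded connectives from:
\begin{itemize}
\item constants, relation atoms, and atoms $\dist(x,z)\le\rho$ with $z$ a pointer and $\rho\le2r_q$;
\item atoms $\dist(x,y)\le\rho$ with $\rho\le r_j$;
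\item if $j>0$, sums $\sum_y\psi$ and $\sum_{y\in N_\rho(\tup x)}\psi$ with $\rho\le3r_{j-1}$ and $\psi$ of rank $j-1$.
\end{itemize}
A formula of rank $j-1$ also has rank $j$, and $\phi$ has rank $q$. Connectives cost no rank, and the number of parameters is not limited. A formula is \emph{local} if all its sums are local.

\begin{lemma}\label{lem:sep}
For every local formula $\psi(\tup x,\tup y)$ of rank $j$ there are finitely many local formulas $\alpha_i(\tup x)$, $\beta_i(\tup y)$ of rank $j$ such that $\psi=\sum_i\alpha_i\cdot\beta_i$ whenever $\dist(\tup x,\tup y)>r_j$.
\end{lemma}
\begin{proof}
Use induction on $\psi$. If all free variables are on one side, there is nothing to do. An atom with variables on both sides is zero, and so is a guarded connective whose guard has variables on both sides. For $+$ and $\cdot$ use distributivity. For $\neg$ and $[\cdot]$ distinguish cases by the truth values of all $\alpha_i$ and $\beta_i$.

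A local sum of radius $\rho\le3r_{j-1}$ splits into a sum around variables of $\tup x$ and a sum around variables of $\tup y$. The two ranges are disjoint, as $2\rho<r_j$. In the first sum, the bound variable is at distance greater than $r_j-\rho\ge r_{j-1}$ from $\tup y$. Add it to $\tup x$, apply the induction hypothesis, and pull the factors $\beta_i(\tup y)$ out of the sum. The second sum is symmetric.
\end{proof}

\begin{lemma}\label{lem:local}
Every formula of rank $q$ is equivalent to a local formula of rank $q$ with additional parameters $\pi_1,\dots,\pi_p$, interpreted as follows. Each $\pi_i$ is the value of $\sum_y\gamma_i(y)$, for a local formula $\gamma_i$ of rank $q-1$ that does not use $\pi_i,\dots,\pi_p$. For a pointer, this value lies in $\Rmax$ and is the $\id$ of its target, or $-\infty$ for nothing.
\end{lemma}
\begin{proof}
We remove the unrestricted sums bottom-up, preserving the rank of each subformula and introducing no free variables. Consider $\sum_y\psi(\tup x,y)$, where $\psi$ is local of rank $j-1$, and put $r=r_{j-1}$. By Lemma~\ref{lem:sep},
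\[
\sum_y\psi(\tup x,y)=\sum_{y\in N_r(\tup x)}\psi(\tup x,y)+\sum_i\alpha_i(\tup x)\cdot\sum_{y\notin N_r(\tup x)}\beta_i(y).
\]
It remains to express $\sum_{y\notin N_r(\tup x)}\beta(y)$ for a local $\beta$ of rank $j-1$. In $\R$, introduce the parameter $\sum_y\beta(y)$ and subtract $\sum_{y\in N_r(\tup x)}\beta(y)$ from it.

In a selective semiring, introduce values $b_i$ and pointers $z_i$ for $i=1,\dots,|\tup x|+1$. Call $y$ \emph{$i$-eligible} if it is at distance greater than $2r$ from each of $z_1,\dots,z_{i-1}$. Let $b_i$ be the sum, that is, the maximum, of $\beta(y)$ over the $i$-eligible $y$. Let $z_i$ be the $i$-eligible $y$ of largest $\id$ with $\beta(y)=b_i$, or nothing if there is none. Both have the required form, since the test $\beta(y)=b_i$ is a connective with one free variable.

Each member of $\tup x$ is within distance $r$ of at most one $z_i$. Hence there is a least $i$ such that $z_i$ is not in $N_r(\tup x)$, where $z_i$ may denote nothing. For this $i$ we claim that
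\[
\sum_{y\notin N_r(\tup x)}\beta(y)=b_i+\sum_{y\in N_{3r}(\tup x)}[\dist(y,\tup x)>r]\cdot\beta(y).
\]
Every nonzero term on the right occurs on the left. Conversely, let $y\notin N_r(\tup x)$. If $y$ is $i$-eligible, then $\beta(y)\le b_i$. Otherwise $y$ is within distance $2r$ of an earlier pointer, which lies in $N_r(\tup x)$, so $y\in N_{3r}(\tup x)$. This proves the claim. The index $i$ is determined by distance atoms, so a case distinction yields a local formula of rank $j$.
\end{proof}

\subsubsection*{Removing a vertex}
For a vertex $v$, define a database $A-v$ guarded by $G-v$. For each relation and each set of its positions, it has the relation obtained by fixing $v$ at those positions. For $\rho\le2r_q$, it has a unary predicate for $\dist_G(x,v)\le\rho$, and for each pointer $z$ a nullary predicate for $\dist_G(v,z)\le\rho$. A pointer to $v$ becomes a pointer to nothing. Once the distances from $v$ are known, each update of $A$ translates in constant time into $O(1)$ updates of $A-v$.

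\begin{lemma}\label{lem:remove}
For every formula $\psi(\tup x,\tup x')$ of rank $j$ there is a formula $\psi'(\tup x)$ of rank $j$ such that $\psi_A(\tup a,v,\dots,v)=\psi'_{A-v}(\tup a)$ for all $G,A,v$ and all tuples $\tup a$ avoiding $v$.
\end{lemma}
\begin{proof}
Use induction on $\psi$. Relation atoms and guards become the derived relations. A path of length at most $\rho$ either avoids $v$ or passes through it, and the second case is a boolean combination of the new predicates. This translates the distance atoms. An unrestricted sum splits into the term $y=v$ and the rest.

A local sum over $y\in N_\rho(\tup w)$ splits into three parts. The first is the term $y=v$, multiplied by $[\dist_G(\tup w,v)\le\rho]$. The second ranges over $y\ne v$ with $\dist_G(\tup w,v)+\dist_G(v,y)\le\rho$. This condition uses only the new unary predicates, so we get an unrestricted sum of a formula of rank $j-1$. The third ranges over the remaining $y$. It is a local sum in $G-v$, of radius $\rho$ around the members of $\tup w$ not set to $v$, with the negated condition as a factor.
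\end{proof}

\subsubsection*{The data structure}
\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Let $k\ge2$ bound the number of free variables of $\phi$, and put $R=(k+3)r_q$. The numbers $q,k,R$ stay fixed throughout. We prove the statement for every $\eps\le\frac12$, every signature, and every finite set of formulas of rank $q$ with at most $k$ free variables. The proof is by induction on the number of rounds left in a play of the strategy of Fact~\ref{f:split} leading to $G$. If none are left, $G$ is empty and the statement is trivial.

Let $s=n^\gamma$, and compute clusters by Fact~\ref{f:cover}. The constants $\gamma,\eta>0$ are chosen at the end. Each cluster carries the induced graph and database, with a predicate $\own$ for the vertices it owns. Pointers to vertices outside the cluster denote nothing in it.

\emph{Reduction to clusters.}
Apply Lemma~\ref{lem:local} to the given formulas, and suppose for now that the parameters $\pi_i$ have their intended values. Consider a local formula of rank $q$ at a tuple contained in $N_{kr_q}(a)$. Its bound variables move at most $\sum_{j<q}3r_j<r_q$ further, and its atoms inspect paths of length at most $2r_q$. Its value can therefore be computed in the cluster that owns $a$.

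In particular, we can test whether $\dist(a,b)\le r_q$ in the cluster that owns $a$. Given any tuple $\tup a$, split it into the connected components of this relation. By repeated use of Lemma~\ref{lem:sep}, the value at $\tup a$ is a fixed combination of values of local formulas at the components. Each of these is computed in a single cluster. A closed local formula is a fixed function of the parameters.

The solutions of a binary listing formula for $x=a$ are found in the cluster that owns $a$. Those of a unary one $\psi(y)$ are obtained by concatenating the solutions of $\own(y)\land\psi(y)$ over all clusters.

Let $\Psi$ consist of the finitely many local formulas just mentioned, together with the closed formulas $\sum_y[\own(y)]\cdot\gamma_i(y)$. All have rank $q$ and at most $k$ free variables. It suffices to maintain $\Psi$ in every cluster, and to keep the parameters correct.

\emph{Large clusters.}
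If a cluster $K$ has more than $s$ vertices, let Connector play it, and remove the vertices chosen by Splitter one by one. Lemma~\ref{lem:remove} translates $\Psi$ into a fixed finite set of formulas of rank $q$, which we maintain by the induction hypothesis with $\eps/2$ in place of $\eps$. A binary listing formula translates into a binary one if $x$ is not removed, and into a unary one otherwise. Removed vertices are tested as values of $y$ directly. A batch of $u_K$ updates in $K$ costs $O(|K|^{1-\delta'}+u_K|K|^{\eps/2})$. Here $\delta'\in(0,\frac12]$ does not depend on $\gamma$ or $\eta$.

\emph{Small clusters.}
Pack the other clusters into $O(n^{1+\eta}/s)$ \emph{groups} of total size at most $2s$ each. For each group, apply Lemma~\ref{lem:table} to $\Psi$ and the disjoint union of its clusters. For this purpose distances are stored as relations. A pointer $z$ is represented by the $\id$ of its target, and $\dist(x,z)\le\rho$ is read as $\exists y\,(\dist(x,y)\le\rho\land\id(y)=z)$. Local formulas have the same values in the union as in the individual clusters. The closed formulas in $\Psi$ give the total contribution of the group. At each leaf we also store the solution lists of the listing formulas. A table is built in time $s^{C}$, where $C$ does not depend on $\gamma$ or $\eta$.

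\emph{Updates.}
An update to a tuple of positive arity concerns $O(n^\eta)$ clusters. Forward these updates to the large clusters as batches, and rebuild the tables of the affected groups. Forward the changes of the original parameters to all large clusters.

Then, for $i=1,\dots,p$, recompute $\pi_i$ as the sum of the contributions of all large clusters and all groups, and forward its new value to all large clusters. The contribution of a group is found by a search in its table. The parameters $\pi_i,\dots,\pi_p$ may still be out of date at this point, but $\gamma_i$ does not use them.

Finally, record the current leaf of every table. For each unary listing formula, record the groups and large clusters with a nonempty list. Values are now available in constant time, and lists with constant delay. The same procedure computes the parameters at initialization.

\emph{Running time.}
The clusters have total size $O(n^{1+\eta})$. Initialization therefore takes time $O(n^{1+O(\eta)}(n^{\eps/2}+s^C))$. Summing over the large clusters gives $\sum|K|^{1-\delta'}=O(n^{1+\eta}s^{-\delta'})$. So a batch of $u$ updates takes time
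\[
O\big(n^{1+\eta}s^{-\delta'}+n^{1+\eta}s^{-1}\log n+u\,n^{O(\eta)}(n^{\eps/2}+s^C)\big).
\]
First choose $\gamma$ with $C\gamma\le\eps/2$. Then choose $\eta$ small in terms of $\eps$ and $\gamma\delta'$. The stated bounds hold with $\delta=\gamma\delta'/2$.
\end{proof}

\section{Arbitrary updates and enumeration}\label{sec:be}

A \emph{register} is a formula $w(x)$ built from unary atoms by connectives in the single variable $x$, and by the sums
\[
\sum_y[E(x,y)]\cdot w'(y),\qquad \sum_y[E(y,x)]\cdot w'(y),\qquad \sum_y w'(y),
\]
where $w'$ is a register and $E$ is a boolean relation symbol. These are the message-passing queries of the introduction.

\begin{theorem}\label{thm:be}
Fix a graph class $\GG$, a query $\phi(\tup x)\in\FOG[\PP]$ and $\eps>0$. Suppose that $\GG$ has bounded expansion, or that $\GG$ is nowhere dense and $\phi$ is a register. There are $\delta>0$ and a data structure for databases with Gaifman graph in $\GG$ with the following properties. It is built in time $O(n^{1+\eps})$. It processes every update keeping the Gaifman graph in $\GG$ in worst-case time $O(n^{1-\delta})$. It returns $\phi_A(\tup a)$ in constant time. If $\phi$ is boolean-valued, it enumerates the answers with constant delay and without repetitions.
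\end{theorem}

For registers, new edges can be handled outside the data structure of Theorem~\ref{thm:nd}.

\begin{lemma}\label{lem:reg}
Fix a nowhere dense class $\GG$, finitely many registers and $\eps>0$. For some $\delta>0$, a database with Gaifman graph in $\GG$ can be preprocessed in time $O(n^{1+\eps})$ so that any $u$ updates whatsoever can be applied, and later undone, in time $O(n^{1-\delta}+un^\eps)$. While they are applied, register values are available in constant time, and $Q(y)$ and $E(y,x)\land Q(y)$ can be listed for each boolean register $Q$.
\end{lemma}
\begin{proof}
For each sum $\sum_y[E(x,y)]\cdot w'(y)$ in the registers, introduce a unary weight $e(x)$, initially $0$, and replace the sum by $e(x)+\sum_y[E(x,y)]\cdot w'(y)$. Treat the reversed sums likewise. Apply Theorem~\ref{thm:nd} to all resulting subformulas and listing formulas, with $G$ the initial Gaifman graph.

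Apply all updates as one batch, except for insertions of pairs that are not edges of $G$. Keep those pairs in a separate list. Now treat the sums from the inside out. Read $w'(b)$ for each listed pair $(a,b)$ of $E$, add up these values for each $a$, and write the results into $e$ in one batch. This takes a bounded number of batches, each of size $O(u)$. The solution lists are extended by the relevant listed pairs. One more batch undoes all changes.
\end{proof}

On classes of bounded expansion, every query reduces to registers, in a way that is stable under updates. Below, unary functions are represented by their graphs.

\begin{proposition}[$\ast$]\label{prop:nf}
Fix a class $\GG$ of bounded expansion and $\phi\in\FOG[\PP]$. There are a class $\GG'$ of bounded expansion, finitely many registers, and a notion of \emph{encoding} for databases with Gaifman graph in $\GG$. An encoding has $O(n)$ elements, unary weights, unary functions, and Gaifman graph in $\GG'$. Moreover:
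\begin{enumerate}
\item An encoding of $A$ can be computed in time $O(n\log n)$. Given $u$ updates leading to a database $A'$ with Gaifman graph in $\GG$, one can find in time $O(u\log n)$ a list of $O(u)$ updates turning it into an encoding of $A'$.
\item In any encoding of $A$, the value $\phi_A(\tup a)$ is computed from $O(1)$ values of functions and registers.
\item If $\phi$ is boolean-valued, its answers can be enumerated with constant delay and without repetitions, given these values and the ability to list $f(y)=x\land Q(y)$ for functions $f$ and boolean registers $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:be}]
We may assume that $\eps\le\frac14$. We use Lemma~\ref{lem:reg}, combined with Proposition~\ref{prop:nf} in the case of bounded expansion. Once a database has been preprocessed, we can then serve any version of it that is $u$ updates later, at a cost of $O(n^{1-\delta}+un^\eps)$.

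Divide the updates into phases of length $\lceil\sqrt n\rceil$. During each phase, preprocess the database as it was at the start of that phase, using a separate copy that lags behind. Spread over the phase, this costs $O(n^{1/2+\eps})$ per update. Use the result throughout the next phase; the first phase uses the initial structure.

The structure in use is always $O(\sqrt n)$ updates old. On each update, undo the previous batch and apply all updates made since that version. The worst-case cost is $O(n^{1-\delta}+n^{3/4})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix an o-minimal expansion of the real field with analytic cell decomposition, such as the real field with exponentiation and restricted analytic functions~\cite{DM}. Call a function $\R^k\to\R$ \emph{tame} if it is definable there, with parameters. Division, roots, $\exp$ and the sigmoid are tame in this example, when extended by $0$ where undefined. We use two properties. Tame functions are closed under composition and under case distinction by sign. Each tame function is analytic on finitely many disjoint connected open sets with dense union; for $k=1$ these cover all but finitely many points.

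The machine is a deterministic RAM with real and integer cells. It may apply any tame function to a bounded number of real cells in one step, and may perform arbitrary operations on integers. Real values influence integers, addresses and control flow only through comparisons.

\begin{theorem}\label{thm:tri}
Let $\mathcal F$ be a set of tame functions, each unary or continuous. Consider the guarded queries over $\R$ and $\B$ with connectives from $\mathcal F$. Databases are guarded by a fixed graph from a class of bounded expansion that contains all star forests, and updates change real weights. Exactly one of the following holds.
\begin{enumerate}
\item All members of $\mathcal F$ are polynomials. Every query has update time $O(1)$.
\item All members of $\mathcal F$ are piecewise polynomial, but some is not a polynomial. Every query has update time $O(n^{1-\delta})$ for some $\delta>0$, and some query requires time $\Omega(\sqrt n)$.
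\item Some member of $\mathcal F$ is not piecewise polynomial. Every query has update time $O(n)$, and some query requires time $\Omega(n)$.
\end{enumerate}
The upper bounds hold with preprocessing time $O(n^{1+\eps})$ and constant-time access to values. The lower bounds concern the amortized cost of an update followed by reading the value of a closed query, and allow unlimited preprocessing.
\end{theorem}

In case~1 each query is a weighted query over a ring, so the upper bound is~\cite[Theorem 8]{T}. In case~2 it is Theorem~\ref{thm:nd}. In case~3 we recompute the answer by~\cite[Theorem 26]{T}. Both lower bounds follow from a dimension count, as in~\cite{FHM}.

\begin{lemma}\label{lem:dim}
Suppose that $k$ initial weights $\tup a$ range over an open box, and the rest of the database is fixed. Consider any number of repetitions of a fixed block of operations. In the $j$th repetition, some updates write real values $\tup t_j$ ranging over an open box, and the answers are $\Phi(\tup a,\tup t_j)$. Assume that for $\tup a\ne\tup a'$, the functions $\Phi(\tup a,\cdot)$ and $\Phi(\tup a',\cdot)$ differ on every nonempty open set. Then for every correct algorithm there is an input on which each repetition takes $\Omega(k)$ steps.
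\end{lemma}
\begin{proof}
There are countably many sequences of comparison outcomes. Each one fixes all instructions and addresses. The set of inputs $(\tup a,\tup t_1,\tup t_2,\dots)$ producing it has a tame indicator function, so this set is nowhere dense or has interior. By the Baire category theorem, one of these sets contains an open box. Shrink the box so that all computed values are continuous on it.

Fix $\tup t_1,\dots,\tup t_{j-1}$ in the box. Let $Y(\tup a)\in\R^T$ be the contents, at the start of repetition $j$, of the real cells that this repetition reads. Its answers are determined by $Y(\tup a)$ and $\tup t_j$. By the assumption on $\Phi$, the map $Y$ is injective. It is also continuous on an open subset of $\R^k$, so $T\ge k$ by invariance of domain.
\end{proof}

\begin{proof}[Proof of the lower bound in case 2]
Let $c\in\mathcal F$ be piecewise polynomial but not a polynomial. If its restriction to every line were a polynomial, these restrictions would have bounded degree, and $c$ would be a polynomial by interpolation. So some restriction $g\colon\R\to\R$ is not a polynomial.

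Subtract from $g$ the polynomial that agrees with it near $+\infty$. The result $g_0$ is not identically zero, but vanishes near $+\infty$. Hence there is $\beta$ with $g_0(\beta)\ne0$ and $g_0(\beta+i)=0$ for all integers $i\ge1$. The function $e(x)=g_0(\beta+x^2)/g_0(\beta)$ is expressible using $c$. It is $1$ at $0$, and $0$ at all other integers.

Take $m=\Theta(\sqrt n)$ stars with centers $x_j$ and leaves $y_{ij}$, for $i,j\le m$. Put $b(y_{ij})=i$ and $a(y_{ij})=a_{ij}$. With a unary weight $v$ and a nullary weight $t$, consider
\[
\sum_{x,y}[E(x,y)]\cdot v(x)\cdot a(y)\cdot e(b(y)-t).
\]
A block writes new values $v(x_1),\dots,v(x_m)$, and then sets $t=1,\dots,m$, reading the answer each time. The answers form the product of the matrix $(a_{ij})$ with the vector $v$. This linear map, on any open set, determines the matrix. By Lemma~\ref{lem:dim}, each block of $2m$ updates takes $\Omega(m^2)$ steps.
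\end{proof}

\begin{proof}[Proof of the lower bound in case 3]
Let $c\in\mathcal F$ not be piecewise polynomial. We first show that it is not a polynomial on one of its open analytic pieces. This is clear if $c$ is unary.

Suppose that $c$ is continuous, and that its pieces are given by the distinct polynomials $p_1,\dots,p_l$. By continuity, $c$ agrees with some $p_i$ at every point. The set where the values of the $p_i$ are pairwise distinct is dense, and has finitely many connected components, each semialgebraic. On each component $c$ agrees with a single $p_i$, and hence also on its closure. These closures are semialgebraic and cover the space. So $c$ is piecewise polynomial, a contradiction.

Thus at some point $\tup z_0$, the function $c$ is analytic and has infinitely many nonzero homogeneous Taylor components. Choose $\tup z_1$ outside their countably many zero sets. Then $g(t)=c(\tup z_0+t\tup z_1)$ is given on some interval $(-\rho,\rho)$ by a power series with infinitely many nonzero coefficients.

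Take $n$ isolated elements with weights $a_i$ and $b_i=i/n$, and the query
\[
\sum_x a(x)\cdot g(b(x)\cdot t).
\]
A block is one update of $t$ within $(-\rho,\rho)$, followed by reading the answer. Suppose that $\sum_i\lambda_ig(b_it)$ vanishes on a subinterval. Then it vanishes identically, so $\sum_i\lambda_ib_i^j=0$ for infinitely many $j$. The largest $b_i$ with $\lambda_i\ne0$ would dominate these sums, so all $\lambda_i$ are zero. Lemma~\ref{lem:dim} therefore applies with $k=n$.
\end{proof}

\subsubsection*{The dependence of the exponent on the query}

\begin{proposition}\label{prop:sat}
Suppose that for a single $\delta\in(0,1)$, every query in $\FOG[\PP]$ can be maintained on forests with preprocessing time $O(n^{2-\delta})$ and time $O(n^{1-\delta})$ per update and answer. Then for every $c$, satisfiability of boolean formulas with $m$ variables and size $m^c$ can be decided in time $O(2^{(1-\delta/3)m})$, in the same machine model.
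\end{proposition}
\begin{proof}
Balance the formula, cut it into $O(c)$ layers of depth $\frac12\log m$, and write each piece in disjunctive normal form. This gives an equivalent alternating AND/OR tree of depth $O(c)$ and size $2^{O(c\sqrt m)}$, with literals at its leaves.

Take one copy of the tree for each assignment to the first half of the variables. Split the second half into $k=\lceil7/\delta\rceil$ blocks. Replace a literal from block $j$ by an OR of leaves labeled $(j,z)$, one for each assignment $z$ to that block which satisfies the literal. The forest has size $n\le2^{(1/2+1/(2k)+o(1))m}$.

Nullary weights $t_1,\dots,t_k$ specify an assignment to the second half, and a leaf $(j,z)$ is true when $z=t_j$. A query depending only on $c$ and $k$ states that some tree evaluates to true. Trying all assignments takes $O(2^{m/2})$ updates. The total time is at most $2^{(1-\delta/2+1/k+o(1))m}$.
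\end{proof}

Such an algorithm would refute the formula version of the strong exponential time hypothesis~\cite{AHWW}. Several related hypotheses, including the version for CNF formulas, have recently been refuted (see~\cite{AV,U}). We therefore regard Proposition~\ref{prop:sat} as an obstacle rather than a lower bound. Theorem~\ref{thm:tri} does not depend on it.

\section{Conclusion}

On sparse databases, nested aggregation with comparisons can always be maintained polynomially faster than it can be recomputed. For tame unary or continuous connectives in exact arithmetic, the piecewise polynomial ones are precisely those for which this is possible.

Three questions remain. First, is there, for every $\eps>0$, a query in $\FOG[\PP]$ that unconditionally requires update time $n^{1-\eps}$? Our lower bound stops at $\sqrt n$. Second, does Theorem~\ref{thm:be} hold for all queries on nowhere dense classes? Third, does the linear lower bound for connectives such as the sigmoid disappear when a small numerical error is allowed?

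\appendix
\section{Proof of Proposition~\ref{prop:nf}}

\subsection{Encodings}
The Gaifman graph $G$ of $A$ has bounded degeneracy, and every nonzero tuple is a clique in it. Charge each nonzero tuple to its first element in a degeneracy order. Each element is charged $O(1)$ times, so there are at most $\kappa n$ nonzero tuples, for a constant $\kappa$.

The structure $F_0$ consists of the elements of $A$, a pool of $\kappa n$ \emph{rows}, and a root $\top$. Each nonzero tuple $R(a_1,\dots,a_l)$ is assigned its own row $v$, with $p_j(v)=a_j$. The weight $w_R(v)$ is the value of the tuple, and $w_R$ is $0$ on all elements other than the rows of $R$. Function values not specified are $f(v)=v$. There is also a function $\mathrm{rt}$ mapping everything to $\top$, a predicate for the elements of $A$, and an injective weight $\id$.

By the charging above, the Gaifman graph of $F_0$, without $\top$ and isolated rows, is a subgraph of $G\bullet K_{O(1)}$. So it lies in a fixed class $\GG_0$ of bounded expansion. A batch of $u$ updates changes $F_0$ in $O(u)$ places.

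View a structure with functions as a digraph with arcs $v\to f(v)$, for $f(v)\ne v$. Suppose that $F_i$ has $d$ function symbols and Gaifman graph $G_i$ in a class $\GG_i$ of bounded expansion. Let $H_i$ join every two distinct out-neighbors of a common vertex.

The graph $G_i\cup H_i$ is a depth-$1$ minor of $G_i\bullet K_{d+1}$: keep one copy of each vertex, and contract a different spare copy into each of its out-neighbors. So $G_i\cup H_i$ lies in a fixed class $\GG_{i+1}$ of bounded expansion, and is $e$-degenerate for a constant $e$. We let $F_{i+1}$ be any extension of $F_i$ by $2e$ functions whose arcs form an orientation of $H_i$.

An \emph{encoding} is any such $F_i$, for an index $i$ depending only on $\phi$ and $\GG$. Initially we orient $H_i$ with out-degree at most $e$. We use only the first $e$ new functions, and leave the others as the identity.

Suppose that $F_i$ changes in $O(u)$ places. Then $H_i$ changes in $O(u)$ edges. We find them by keeping, in a search tree, the number of witnesses for each edge. Remove the arcs of the edges that disappeared. The new edges form a subgraph of the new $H_i$, so they can be oriented with out-degree at most $e$ and stored in the spare functions. Induction on $i$ proves item~1.

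The following argument about paths is known from the theory of in-tournaments~\cite{BHP}.

\begin{lemma}\label{lem:path}
Let $T$ be a set of at most $h$ elements, all reachable from $v\in T$ within $T$ in $F_i$. Then $F_{i+h^2}$ contains a directed path starting at $v$ whose vertex set is $T$.
\end{lemma}
\begin{proof}
The number of adjacent pairs in $T$ cannot increase $h^2$ times. So for some $j$ with $i\le j<i+h^2$ it is the same in $F_j$ and $F_{j+1}$. In $F_j$ restricted to $T$, any two out-neighbors of a vertex are then adjacent.

Take a longest path $v=v_0,\dots,v_l$ in this digraph. If it misses a vertex of $T$, then some missed vertex $z$ has an in-neighbor on the path. Let $v_a$ be the last one. If $a=l$, we can append $z$. Otherwise $z$ and $v_{a+1}$ are adjacent, and $z\to v_{a+1}$ by the choice of $a$, so we can insert $z$. Both cases contradict maximality.
\end{proof}

\subsection{Normal expressions}
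\emph{Terms} are built from variables and $\top$ by function symbols. A \emph{normal expression} in a semiring is a finite sum of products of factors $[t=t']$, $[t\ne t']$ and $w(t)$, where $t,t'$ are terms and $w$ is a register. Its variables range over all elements of the encoding. It can be evaluated from $O(1)$ values of functions and registers. We use two observations.

First, a normal expression with at most one free variable is a register. Indeed, $w(f(x))=\sum_y[f(x)=y]\cdot w(y)$, the root is $\mathrm{rt}(x)$, and equalities are tested by comparing $\id$.

Second, normal expressions are closed under $+$ and $\cdot$, and under case distinction by the truth values of finitely many equalities and boolean factors $w(t)$. In particular they are closed under $\neg$ and $[\cdot]$.

Call a normal expression $\theta(\tup x,z)$ \emph{flat in $z$} if $z$ occurs only in factors $w(z)$, $[z=s]$ and $[z\ne s]$, with $s$ a term over $\tup x$.

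\begin{lemma}\label{lem:leaf}
If $\theta(\tup x,z)$ is flat in $z$ and $g$ is a function symbol, then $\sum_z\theta(\tup x,z)\cdot[g(z)=p]$ is equivalent to a normal expression in $\tup x,p$ that is flat in $p$.
\end{lemma}
\begin{proof}
We may assume that $\theta$ is a product, all of whose factors mention $z$. If one of them is $[z=s]$, substitute $s$ for $z$. Otherwise $\theta=w(z)\cdot\prod_j[z\ne s_j]$. Distinguish cases by which of the equalities $s_j=s_{j'}$ and $g(s_j)=p$ hold. In each case we must sum $w$ over $g^{-1}(p)$ with some distinct members $s_1,\dots,s_r$ left out.

In $\R$, the result is $W(p)-\sum_jw(s_j)$, where $W(p)=\sum_z[g(z)=p]\cdot w(z)$ is a register.

In a selective semiring, order each set $g^{-1}(p)$ by $w$, breaking ties by $\id$. For $i\le r+1$, let $W_i(p)$ be the weight of its $i$th largest member, or $0$ if there is none. Let $M_i(z)$ state that $z$ is the $i$th largest member of $g^{-1}(g(z))$.

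These are registers, by induction on $i$. The value $W_i$ is the sum of $w$ over the members not marked by $M_1,\dots,M_{i-1}$. A sum in $\Rmax$ then finds the largest $\id$ among the unmarked members attaining $W_i$, and $M_i$ compares $\id(z)$ with it. The required sum is $W_i(p)$ for the least $i$ such that no $s_j$ satisfies $M_i$. A case distinction on the values $M_i(s_j)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:sum}
If $\psi(\tup x,y)$ is a normal expression over $F_i$, then $\sum_y\psi$ is equivalent to a normal expression over $F_{i'}$, for some $i'\ge i$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is a product. Set aside the factors without $y$, and merge those mentioning only $y$ into a register. This leaves
\[
w(y)\cdot\prod_j[t_j(y)\sim_j s_j],
\]
where each $\sim_j$ is $=$ or $\ne$, and each $s_j$ is a term over $\tup x$.

For an element $v$, apply Lemma~\ref{lem:path} to $v$ and the values at $v$ of all subterms of the $t_j$. We obtain function symbols $g_1,\dots,g_l$, with $l$ bounded, and indices $\alpha(j)\le l$ such that $t_j(v)=v_{\alpha(j)}$, where $v_0=v$ and $v_a=g_a(v_{a-1})$. We say that $v$ \emph{fits} the pattern $(g_1,\dots,g_l,\alpha)$. There are finitely many patterns. For each of them, a register states that it is the first one that $v$ fits. Split the sum accordingly, and absorb this register into $w$.

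Fix a pattern, and put $g_{l+1}=\mathrm{rt}$. Define
\begin{align*}
\theta_0(\tup x,z)&=w(z)\cdot\prod_{\alpha(j)=0}[z\sim_js_j],\\
\theta_{a+1}(\tup x,p)&=\Big(\sum_z\theta_a(\tup x,z)\cdot[g_{a+1}(z)=p]\Big)\cdot\prod_{\alpha(j)=a+1}[p\sim_js_j].
\end{align*}
By Lemma~\ref{lem:leaf}, each $\theta_a$ is a normal expression that is flat in its last variable. The required sum is $\theta_{l+1}(\tup x,\top)$.
\end{proof}

We now prove item~2, by showing that every formula agrees with a normal expression on tuples from $A$. An atom is
\[
R(x_1,\dots,x_l)=\sum_y w_R(y)\cdot\prod_j[p_j(y)=x_j],
\]
so Lemma~\ref{lem:sum} applies. For a guarded connective $[R(\tup x)]\cdot c(\phi_1,\dots,\phi_k)$, substitute $p_j(y)$ for $x_j$ in the normal expressions for the $\phi_i$, using the first position of a repeated variable. The results are registers. Applying $c$ to them on the rows of $R$, and taking $0$ elsewhere, gives a register that we use in place of $w_R$ above. A connective with at most one free variable is a register. A sum over $A$ is handled by Lemma~\ref{lem:sum}, with the predicate for $A$ as a factor. The other operations preserve normal expressions.

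\subsection{Enumeration}
Let $\psi(\tup x,y)$ be a boolean normal expression. We first show how to enumerate its solutions $y$ for a given tuple $\tup a$. Write $\psi$ as a disjunction of mutually exclusive products, and split each product by patterns as in Lemma~\ref{lem:sum}. The resulting solution sets are disjoint, so it suffices to treat one of them. The factors without $y$ are tested directly.

The solutions $b_0$ correspond bijectively to the sequences $\top=b_{l+1},b_l,\dots,b_0$ such that $g_{a+1}(b_a)=b_{a+1}$ and $\theta_a(\tup a,b_a)$ hold for all $a\le l$. By the definition of $\theta_{a+1}$, every choice of $b_l,\dots,b_{a+1}$ extends to such a sequence. Nested loops therefore have constant delay, provided we can enumerate $\{z\in g^{-1}(p):\theta(\tup a,z)\}$ for flat $\theta$.

Apart from the $O(1)$ elements $s(\tup a)$ named in $\theta$, the condition $\theta(\tup a,z)$ is equivalent to $Q(z)$, where $Q$ is a boolean combination of the registers in $\theta$. The combination depends on $\tup a$, but there are finitely many possibilities, and we include all of them among our registers. We list $g(z)=p\land Q(z)$, skip the named elements, and test those separately.

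Finally, let $\phi(x_1,\dots,x_k)$ be boolean-valued. For each $j\le k$, a normal expression states that $x_1,\dots,x_j$ are elements of $A$ that extend to an answer of $\phi$. Enumerating $x_1,\dots,x_k$ in nested loops with these expressions produces every answer once, with constant delay. This proves item~3. \qed

\end{document}
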